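\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\kil}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\let\phi\varphi

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title[Commutants and similarity to Jordan models]{Isomorphisms of commutants and similarity to Jordan models of arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47A45, 47L55; Secondary: 30H80}

\begin{abstract}
We prove that every algebra isomorphism from the commutant of a Jordan operator onto the commutant of an arbitrary Hilbert space operator is implemented by a similarity. There is no restriction on the multiplicity or the minimal function, and neither continuity nor contractivity is assumed. The same holds for every operator of class $C_0$ whose functional calculus has closed range, and this leads to an algebraic complete similarity invariant for the whole class. The main step is to show that every representation of $H^\infty/\theta H^\infty$ which is bounded above and below contains the standard one as a direct summand, up to similarity. It rests on a corona theorem for bilinear forms.
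\end{abstract}
\maketitle

\section{Introduction}

Let $H^\infty$ and $H^2$ be the Hardy spaces of the open unit disc $\D$, and let $\T$ be the unit circle. In this paper, a Hilbert space operator $T\in B(\hil)$ is \emph{of class $C_0$} if the map $p\mapsto p(T)$ on polynomials extends to a weak-star continuous homomorphism $u\mapsto u(T)$ on $H^\infty$ which is not injective. The kernel of this functional calculus is then $\theta H^\infty$ for an inner function $\theta$, the \emph{minimal function} of $T$. We write $H^\infty(T)$ for its range and $\{T\}'$ for the commutant of $T$. For contractions, this is the class of Sz.-Nagy and Foias (see \cite{bercovici1988,nagy2010}). As in \cite{bercovici1998}, however, we do not require that $\|T\|\leq 1$. The difference is real: building on Pisier's example \cite{pisier1997}, Gamal' \cite{gamal2016} found operators of class $C_0$ which are multiplicity-free (that is, have a cyclic vector) and are not similar to any contraction.

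For a non-constant inner function $\theta$, the \emph{Jordan block} $S(\theta)$ is the compression of the shift $S$ to $H(\theta)=H^2\ominus\theta H^2$. By Sarason's theorem \cite{sarason1967}, each operator $a$ commuting with $S(\theta)$ equals $u(S(\theta))$ for some $u\in H^\infty$ with $\|u\|_\infty=\|a\|$. Thus $\{S(\theta)\}'$ is an isometric copy of $H^\infty/\theta H^\infty$. A \emph{Jordan operator} is a direct sum $\bigoplus_\alpha S(\theta_\alpha)$ over an initial segment of the ordinals, in which $\theta_\alpha$ depends only on the cardinality of $\alpha$ and divides all of its predecessors. These operators classify the contractions of class $C_0$ in the following sense \cite{bercovici1988}.

\begin{theorem}
Each contraction $T$ of class $C_0$ is quasisimilar to exactly one Jordan operator $J$. That is, $XT=JX$ and $YJ=TY$ for some injective operators $X,Y$ with dense ranges.
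\end{theorem}

The operator $J$ is the \emph{Jordan model} of $T$. Following Arveson's work on unitary equivalence \cite{arveson1969,arveson1972}, Clou\^atre proposed to decide whether $T$ is similar or unitarily equivalent to $J$ by comparing algebras attached to the two operators. In \cite{clouatreH} he asked whether multiplicity-free contractions $T_1,T_2$ of class $C_0$ must be similar when $H^\infty(T_1)$ and $H^\infty(T_2)$ are boundedly isomorphic. The similarity theorems of \cite{clouatre2011,clouatreH,clouatreU} concern finite Blaschke products, with bounds depending on the degree, and well separated products of these. In higher multiplicity he turned to the commutant and obtained the next result \cite{clouatreU}.

\begin{theorem}\label{t-clouatre}
Let $T_1,T_2$ be quasisimilar contractions of class $C_0$ with irreducible commutants, and suppose that $I-T_1^*T_1$ has finite trace. If some completely isometric isomorphism of $\{T_1\}'$ onto $\{T_2\}'$ takes $T_1$ to $T_2$, then $T_1$ and $T_2$ are unitarily equivalent.
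\end{theorem}

The proof uses boundary representations, which require exact equality of norms. Our main result solves the corresponding similarity problem for all Jordan models.

\begin{theorem}\label{t-intromain}
Let $T_1\in B(\hil_1)$ be an operator of class $C_0$ such that $H^\infty(T_1)$ is norm closed, for instance a Jordan operator. Let $T_2\in B(\hil_2)$ be arbitrary. Then every algebra isomorphism $\phi:\{T_1\}'\to\{T_2\}'$ has the form $\phi(A)=XAX^{-1}$ for an invertible operator $X:\hil_1\to\hil_2$.

In particular, an operator $T$ is similar to a Jordan operator $J$ if and only if some algebra isomorphism of $\{J\}'$ onto $\{T\}'$ takes $J$ to $T$.
\end{theorem}

Isomorphisms are complex linear, but need not be continuous. The theorem is an analogue of the Baer--Kaplansky theorem, which recovers a torsion abelian group from its endomorphism ring \cite{kaplansky}. Section 4 contains the proof. We show there that the assumption on $H^\infty(T_1)$ cannot be dropped, even for completely bounded isomorphisms. On the other hand, the pair formed by $S(\theta)\oplus T$ and its abstract commutant determines \emph{every} operator $T$ of class $C_0$ with $\theta(T)=0$ up to similarity.

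The main step is the following splitting theorem, proved in Section 3.

\begin{theorem}\label{t-introsplit}
Let $\pi:\{S(\theta)\}'\to B(\hil)$ be a unital homomorphism such that $K^{-1}\|a\|\leq\|\pi(a)\|\leq K\|a\|$ for every $a$. Then there are a representation $\pi'$ and an invertible operator $W$ with
$$
W\pi(a)W^{-1}=a\oplus\pi'(a)\qquad(a\in\{S(\theta)\}').
$$
Moreover, $\|W\|\|W^{-1}\|$ is bounded in terms of $K$ alone.
\end{theorem}

In view of the examples of Pisier and Gamal', $\pi$ need not be completely bounded, so dilation theory does not apply to it. The theorem answers the question from \cite{clouatreH} positively when one operator is a Jordan block and the isomorphism matches the two operators. The inner function is arbitrary, and the bounds are free of the dimension. For general pairs the answer is negative (Proposition \ref{p-example}).

The proof also gives a counterpart, for equivalent norms, of Arveson's characterization of $S(\theta)$ by the norms of its matrix polynomials. For example, if $V$ is the Volterra operator and $\|p(T)\|$ is comparable to $\|p(V)\|$ for all scalar polynomials $p$, then $T$ is similar to $V\oplus T'$ for some $T'$.

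To split off a Jordan block we first construct, from a theorem of Bourgain, intertwining operators which work near one given point of the disc. These are then glued by means of the following result, which occupies Section 2.

\begin{theorem}\label{t-introcorona}
Let $(f_{jk})_{j,k\geq0}$ be functions in the closed unit ball of $H^\infty$ such that $\sup_{j,k}|f_{jk}(z)|\geq\delta>0$ for every $z\in\D$. Then there are $x_k,y_j\in H^\infty$ with
$$
\sum_{j,k}y_jf_{jk}x_k=1,\qquad \sum_k|x_k|\leq C(\delta),\qquad \sum_j|y_j|\leq C(\delta)
$$
on $\D$, where $C(\delta)$ depends only on $\delta$.
\end{theorem}

The closest earlier result is Uchiyama's corona theorem for data in $\ell^\infty$ (\cite{uchiyama}, see also \cite{rutsky}), which solves $\sum g_{jk}f_{jk}=1$ with $\sum|g_{jk}|$ bounded. The new point is that the matrix $(g_{jk})$ can be taken of rank one. This is what produces a summand of $\pi$ itself, rather than of an infinite multiple of $\pi$.

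\section{Stopping times and a bilinear corona theorem}

In this section we prove Theorem \ref{t-introcorona}. We first compress $(f_{jk})$ to a matrix whose size depends only on $\delta$, and then eliminate its columns one at a time. The letters $C,c$ denote positive constants depending only on the parameters in the statement at hand. We put
$$
b_\lambda(z)=\frac{z-\lambda}{1-\ol\lambda z},\qquad \rho(z,\lambda)=|b_\lambda(z)|.
$$

Let $I\subset\T$ be a half-open dyadic arc, with centre $\zeta_I$ and normalized length $|I|$. Define
$$
z_I=(1-|I|)\zeta_I,\qquad W_I=\{r\zeta:\zeta\in I,\ |I|/2<1-r\leq|I|\},
$$
$$
w_I(z)=\frac{|I|^2}{|1-\ol{z_I}z|^2},\qquad h_I(z)=|I|\,\frac{1+\ol{z_I}z}{1-\ol{z_I}z}.
$$
The sets $W_I$ partition $\D$ and have uniformly bounded hyperbolic diameter, and the points $z_I\in W_I$ are hyperbolically separated. We have $w_I\leq1$ on $\D$, and $w_I\geq1/36$ on $W_L$ whenever $L\subset I$. Also,
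$$
w_I(z)\leq\re h_I(z)\leq\frac{2|I|(|I|+1-|z|)}{|1-\ol{z_I}z|^2}.
$$
A family $\mathcal F$ of dyadic arcs is \emph{$\kappa$-Carleson} if the members contained in any dyadic arc $D$ have total length at most $\kappa|D|$. In that case $\sum_{L\in\mathcal F}|L|\delta_{z_L}$ is a Carleson measure of norm at most $C\kappa$, so the last inequality and \cite[Lemma VI.3.3]{garnett} give
\begin{equation}\label{e-small}
\sum_{L\in\mathcal F,\ |L|\leq|I|}\re h_L(z)\leq C\kappa\qquad(z\in W_I).
\end{equation}

We will also use a local weak type estimate. If $V\geq0$ is harmonic on $\D$, and $I$ runs through disjoint dyadic subarcs of a dyadic arc $P$ with $V(z_I)>M$, then
\begin{equation}\label{e-weak}
\sum|I|\leq C|P|V(z_P)/M.
\end{equation}
To see this, write $V$ as the Poisson integral of a measure. The part of the measure outside the concentric triple of $P$ contributes at most $CV(z_P)$ at each $z_I$. The remaining part has mass at most $C|P|V(z_P)$, and its Poisson integral at $z_I$ is at most a constant times its Hardy--Littlewood maximal function at any point of $I$. The maximal theorem gives \eqref{e-weak} when $M$ is large compared with $V(z_P)$, and the estimate is trivial otherwise.

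The functions in the first lemma, and the bound for their sum, come from Jones's interpolation formula \cite{jones}. We need an additional separation property.

\begin{lemma}\label{l-jones}
Let $I_1,I_2,\ldots$ be a Carleson family, listed in order of non-increasing length, and put
$$
\phi_{I_j}(z)=\frac{|I_j|^2}{(1-\ol{z_{I_j}}z)^2}\exp\Big(-\sum_{i\geq j}h_{I_i}(z)\Big).
$$
Then $\sum_j|\phi_{I_j}|\leq1$. For $0<t<1$, the family can be divided into at most $C(t)$ classes so that, within each class, the sets $\{|\phi_{I_j}|>t\}$ are pairwise disjoint.
\end{lemma}
\begin{proof}
We abbreviate the subscript $I_j$ to $j$ and put $s_j=\sum_{i\geq j}w_i$. Then
$$
|\phi_j|\leq w_je^{-s_j}\leq\int_{s_{j+1}}^{s_j}e^{-s}\,ds,
$$
which proves the first assertion.

Say that $j<k$ are linked if $|\phi_j(z)|>t$ and $|\phi_k(z)|>t$ at some point $z$. At that point we have $w_j(z)>t$, $w_k(z)>t$ and $s_j(z)<\log(1/t)$. In particular,
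$$
|z-z_k|\leq|1-\ol{z_k}z|\leq t^{-1/2}|I_k|.
$$
For $i\leq k$, both $|1-\ol{z_i}z|$ and $|1-\ol{z_i}z_k|$ are at least $|I_k|$. Hence $w_i(z_k)/w_i(z)$ lies between $1/q$ and $q$, where $q=(1+t^{-1/2})^2$. It follows that
$$
w_j(z_k)>t/q\qquad\text{and}\qquad\sum_{i=j}^kw_i(z_k)\leq q\log(1/t).
$$
Fix $k$. Use the first inequality for all $j<k$ linked to $k$, and the second for the smallest of them. We find that there are at most $q^2t^{-1}\log(1/t)$ such indices. We can therefore colour $1,2,\ldots$ in succession with $C(t)$ colours, so that linked indices receive different colours.
\end{proof}

The next lemma uses a stopping time argument in the spirit of Carleson's corona construction \cite[Chapter VIII]{garnett}.

\begin{lemma}\label{l-select}
Suppose that for each $\lambda\in\D$ we are given $a_\lambda\in H^\infty$ with $\|a_\lambda\|_\infty\leq1$ and $|a_\lambda(\lambda)|\geq\delta>0$. Then there are disjoint countable sets $\Gamma_1,\ldots,\Gamma_m$, points $\lambda_\nu\in\D$ and functions $\phi_\nu\in H^\infty$ indexed by their union, and $0<t<1$, such that $m$ and $t$ depend only on $\delta$ and the following hold at every $z\in\D$.
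\begin{enumerate}[\rm(i)]
\item For each $p$ we have $\sum_{\nu\in\Gamma_p}|\phi_\nu(z)|\leq1$, and at most one term of this sum exceeds $t$.
\item There is an index $\nu$ with $|\phi_\nu(z)|\geq2t$ and $|a_{\lambda_\nu}(z)|\geq t$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a dyadic arc $P$, let $Z_P$ be the sequence of zeros of $a_{z_P}$, and let $g_P$ be the quotient of $a_{z_P}$ by the corresponding Blaschke product. Define a non-negative harmonic function by
$$
U_P(z)=-2\log|g_P(z)|+\sum_{\alpha\in Z_P}(1-|b_{z_P}(\alpha)|^2)\re\frac{1+\ol{b_{z_P}(\alpha)}b_{z_P}(z)}{1-\ol{b_{z_P}(\alpha)}b_{z_P}(z)}.
$$
The inequality $1-s\leq-\log s$ and the M\"obius invariance of $\rho$ give
\begin{equation}\label{e-U1}
U_P(z_P)\leq2\log(1/\delta),\qquad\sum_{\alpha\in Z_P}(1-\rho(z,\alpha)^2)-2\log|g_P(z)|\leq U_P(z).
\end{equation}
Since $-\log s\leq2(1-s)$ for $1/4\leq s\leq1$, it follows that
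\begin{equation}\label{e-U2}
|a_{z_P}(z)|\geq e^{-U_P(z)}\quad\text{if }\rho(z,\alpha)\geq1/2\text{ for every }\alpha\in Z_P.
\end{equation}

\emph{Principal arcs.} Let $M\geq2\log(1/\delta)$ be a constant to be chosen. We define principal arcs by induction on the generation. The arc $\T$ is principal. For $I\neq\T$, let $\hat I$ be the smallest principal arc strictly containing $I$, put
$$
V_I=U_{\hat I}+\sum_{L\text{ principal},\ |I|<|L|\leq|\hat I|}\re h_L,
$$
and declare $I$ principal if $V_I(z_I)>M$.

Let $\mathcal P_n$ consist of the principal arcs of length at least $2^{-n}$. We claim that, for a suitable $M=M(\delta)$,
\begin{equation}\label{e-half}
\sum_{I\in\mathcal P_n,\ \hat I=P}|I|\leq|P|/2\qquad(P\in\mathcal P_n).
\end{equation}
Summing a geometric series shows that \eqref{e-half} makes $\mathcal P_n$ a $2$-Carleson family. The claim is trivial for $n=0$. Assume it for $n-1$, and fix $P\in\mathcal P_n$. By \eqref{e-small} and \eqref{e-U1}, the function
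$$
V=U_P+\sum_{L\in\mathcal P_{n-1},\ |L|\leq|P|}\re h_L
$$
satisfies $V(z_P)\leq2\log(1/\delta)+C$, with $C$ absolute. The arcs in \eqref{e-half} are disjoint and satisfy $V(z_I)\geq V_I(z_I)>M$. By \eqref{e-weak}, their total length is at most $|P|/2$ once $M$ exceeds a constant depending only on $\delta$. We fix such an $M$. The claim follows, so the principal arcs form a $2$-Carleson family.

\emph{Exceptional arcs.} Call a non-principal arc $I$ exceptional if $\rho(z,\alpha)<1/2$ for some $z\in W_I$ and some $\alpha\in Z_{\hat I}$. We check that these arcs also form a Carleson family. Let $D$ be a dyadic arc, and let $P$ be the smallest principal arc containing $D$, possibly $D$ itself. Then $U_P(z_D)\leq M$. To each exceptional $I\subset D$ with $\hat I=P$ assign a zero $\alpha\in Z_P$ as in the definition. It lies within a bounded hyperbolic distance of $z_I$. Hence each zero is used a bounded number of times, and
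$$
1-\rho(z_D,\alpha)^2\geq c(1-\rho(z_D,z_I)^2)\geq c|I|/(36|D|).
$$
By \eqref{e-U1}, these arcs have total length at most $CM|D|$. Every other exceptional $I\subset D$ has $\hat I\subset D$. Applying the same estimate to each principal subarc of $D$, we see that the remaining arcs have total length at most $2CM|D|$.

\emph{The functions.} Apply Lemma \ref{l-jones} to the principal and the exceptional families separately. For each arc $I$ in these families, choose points $\lambda_{I,1}=z_I,\lambda_{I,2},\ldots,\lambda_{I,N}$, with $N=N(\delta)$, so that each point of $W_I$ is within $\rho$-distance $\delta/4$ of one of them. Our indices are the pairs $\nu=(I,s)$, and we put $\phi_{I,s}=\phi_I$.

Let $z\in\D$, say $z\in W_I$. If $I$ is principal or exceptional, then $|\phi_I(z)|\geq c$ by \eqref{e-small}, and the Schwarz lemma gives $|a_{\lambda_{I,s}}(z)|\geq\delta/2$ for some $s$. Otherwise put $P=\hat I$. Harnack's inequality gives $V_I(z)\leq CM$, so $|a_{z_P}(z)|\geq e^{-CM}$ by \eqref{e-U2}. Moreover, \eqref{e-small} yields
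$$
|\phi_P(z)|\geq\frac1{36}\exp\Big(-V_I(z)-\sum_{L\text{ principal},\ |L|\leq|I|}\re h_L(z)\Big)\geq c.
$$
Thus (ii) holds with some $t=t(\delta)$. To obtain (i), sort the pairs $(I,s)$ according to $s$, the family containing $I$, and the class of $I$ given by Lemma \ref{l-jones} for this $t$.
\end{proof}

We turn to finite matrices. Columns are given the Euclidean norm, and we freely use Carleson's corona theorem with bounds \cite{carleson,garnett}. The following extension lemma is a standard by-product of its proof.

\begin{lemma}\label{l-extend}
Let $d=(d_1,\ldots,d_l)$ have entries in $H^\infty$, and let $\xi$ be holomorphic and bounded by $1$ on $G=\{z\in\D:|d(z)|<\e\}$. Then there is $x\in H^\infty$ with $\|x\|_\infty\leq C$ and $|x-\xi|\leq C|d|$ on $G$. The constant depends only on $\e$, $l$ and a bound for $|d|$.
\end{lemma}
\begin{proof}
By \cite[Theorem VIII.5.1]{garnett}, given $\|f\|_\infty\leq1$ and $\eta>0$, there is a smooth $\psi:\D\to[0,1]$ with $\psi=1$ where $|f|\geq\eta$ and $\psi=0$ where $|f|<c(\eta)$, such that $|\nabla\psi|\,dA$ is a Carleson measure of norm at most $C(\eta)$. Apply this to each normalized $d_i$ and multiply the functions $1-\psi$. Then mollify the product over the discs of centre $z$ and radius $r(1-|z|^2)$. For small $r$, the function $d$ varies little on these discs. We obtain a smooth $\chi$ with $\chi=1$ where $|d|<c$ and $\chi=0$ where $|d|\geq\e/2$, such that $|\nabla\chi|\,dA$ has Carleson norm at most $C$ and $|\nabla\chi(z)|\leq C/(1-|z|)$.

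The function $g_i=\xi\,\ol{d_i}\,|d|^{-2}\,\bar\partial\chi$, extended by zero, obeys the last two bounds as well. With $d\mu=|g_i|\,dA$, Jones's solution \cite{jones} of $\bar\partial v_i=g_i$ is
$$
v_i(z)=\frac1\pi\int_{\D}\frac{(1-|\zeta|^2)\,E(z,\zeta)}{(z-\zeta)(1-\ol\zeta z)}\,g_i(\zeta)\,dA(\zeta),
$$
where
$$
E(z,\zeta)=\exp\int_{|w|\geq|\zeta|}\Big(\frac{1+\ol w\zeta}{1-\ol w\zeta}-\frac{1+\ol wz}{1-\ol wz}\Big)d\mu(w).
$$
The Carleson condition gives
$$
|E(z,\zeta)|\leq C\exp\Big(-\int_{|w|\geq|\zeta|}\frac{1-|w|^2}{|1-\ol wz|^2}\,d\mu(w)\Big).
$$
Comparison with $\int_0^\infty e^{-s}ds$ bounds the part of $v_i(z)$ coming from $\rho(z,\zeta)\geq1/2$. The pointwise estimate for $g_i$ bounds the rest. So $|v_i|\leq C$ on $\D$, and the holomorphic function $x=\chi\xi-\sum_id_iv_i$ has the required properties.
\end{proof}

We also need the quantitative form of Treil's theorem that $H^\infty$ has stable rank one \cite{treil}.

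\begin{theorem}\label{t-treil}
If $f,g\in H^\infty$ satisfy $\delta\leq|f|+|g|\leq1/\delta$ on $\D$, then there is $u\in H^\infty$ such that $u$ and $1/(f+ug)$ are bounded by a constant depending only on $\delta$.
\end{theorem}

\begin{lemma}\label{l-columns}
Let $v,w$ be columns of length $m$ and $h$ a column of length $l$, all with entries in $H^\infty$. If $\delta\leq|v|+|w|+|h|\leq1/\delta$ on $\D$, then there are $p,q\in H^\infty$, bounded by $C$, such that $|pv+qw|+|h|\geq c$ on $\D$. The constants depend only on $\delta,m,l$.
\end{lemma}
\begin{proof}
Let $N$ be the matrix with columns $v,w$. Let $v\wedge w$ list its $2\times2$ minors, and let $d$ list the entries of $h$ and of $v\wedge w$. The corona theorem provides a $2\times m$ matrix $L$ and a row $g$ over $H^\infty$, bounded by $C$, with $\tr(LN)+gh=1$. The $2\times2$ matrix $R=LN$ satisfies
$$
|\tr R-1|+|\det R|\leq C|d|
$$
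by the Cauchy--Binet formula. Choose $\e$ with $C\e=1/100$, and put $G=\{|d|<\e\}$. On $G$ the function $\Delta=(\tr R)^2-4\det R$ is within $1/10$ of $1$. Thus the eigenvalues $\tau_\pm=(\tr R\pm\sqrt\Delta)/2$ are holomorphic there, and $|\tau_+|\geq1/2$. The spectral idempotent $Q=(R-\tau_-)/\sqrt\Delta$ is holomorphic, has rank one, and is bounded by $C$.

We construct a holomorphic column $\xi$ on $G$ with $Q\xi=\xi$ and $c\leq|\xi|\leq1$. By the maximum principle each component of $G$ is simply connected, so we may identify it with $\D$. Take a non-zero column of $Q$. Divide it by the greatest common inner divisor of its entries and by the outer function whose boundary modulus is its norm. The result $\xi=(\xi_1,\xi_2)$ satisfies $|\xi|\leq1$, with equality almost everywhere on $\T$. The columns of $Q$ are $\sigma_1\xi$ and $\sigma_2\xi$, where each $\sigma_i$ is a quotient of bounded functions. As $\xi_1,\xi_2$ have no common inner factor, $\sigma_i$ belongs to the Smirnov class, and hence $\|\sigma_i\|_\infty\leq C$. Now $1=\tr Q=\sigma_1\xi_1+\sigma_2\xi_2$ gives $|\xi|\geq c$, uniformly over the components.

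Since $LN\xi=\tau_+\xi$, we have $|N\xi|\geq c$ on $G$. Lemma \ref{l-extend}, applied to the entries of $\xi$, gives a column $x=(x_1,x_2)$ over $H^\infty$, bounded by $C$, with
\begin{equation}\label{e-Nx}
|Nx|+|d|\geq c\quad\text{on }\D.
\end{equation}
In particular $|x|+|d|\geq c$. By the corona theorem, $\alpha x_1+\beta x_2+e=1$ for some $\alpha,\beta,e\in H^\infty$ with $|\alpha|,|\beta|\leq C$ and $|e|\leq C|d|$. Theorem \ref{t-treil} yields $u$, bounded by $C$, such that $|x_1+u(\beta x_2+e)|\geq c$.

Put $p=x_1+ue$ and $q=x_2$. Then $|p|+|q|\geq c$. Since $|p-x_1|\leq C|d|$, inequality \eqref{e-Nx} gives $|pv+qw|+|d|\geq c$. Finally, the identities
$$
(pv+qw)\wedge w=p\,(v\wedge w),\qquad v\wedge(pv+qw)=q\,(v\wedge w)
$$
show that $|d|\leq|h|+C|pv+qw|$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-introcorona}]
For each $\lambda\in\D$ choose an entry $a_\lambda$ of $(f_{jk})$ with $|a_\lambda(\lambda)|\geq\delta/2$. Apply Lemma \ref{l-select}, and write $a_{\lambda_\nu}=f_{j(\nu)k(\nu)}$. Fix $n$ with $2^{-n}\leq t^2/6$, and define an $m\times m$ matrix $F$ by
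$$
F_{pq}=\sum_{\mu\in\Gamma_p}\sum_{\nu\in\Gamma_q}\phi_\mu^n\,f_{j(\mu)k(\nu)}\,\phi_\nu^n.
$$
By (i), its entries lie in the closed unit ball of $H^\infty$. Given $z\in\D$, take $\nu\in\Gamma_p$ as in (ii), and put
$$
s=|\phi_\nu(z)|^n\geq(2t)^n,\qquad r=\sum_{\mu\in\Gamma_p\setminus\{\nu\}}|\phi_\mu(z)|^n\leq t^{n-1}\leq ts/6.
$$
Then
$$
|F_{pp}(z)|\geq ts^2-2rs-r^2\geq t(2t)^{2n}/2.
$$
So the columns of $F$ are jointly bounded below. Lemma \ref{l-columns}, with $h$ listing the entries of all but two columns, replaces those two by a single combination and preserves this property. (In the last step we take $h=0$.) After $m-1$ steps we have a column $u$ over $H^\infty$ with $|u|\leq C$ and $|Fu|\geq c$. The corona theorem gives a row $v$ with $|v|\leq C$ and $vFu=1$. The functions
$$
x_k=\sum_{q=1}^mu_q\sum_{\nu\in\Gamma_q,\ k(\nu)=k}\phi_\nu^n,\qquad y_j=\sum_{p=1}^mv_p\sum_{\mu\in\Gamma_p,\ j(\mu)=j}\phi_\mu^n
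$$
have the required properties, since all series converge absolutely and all constants depend only on $\delta$.
\end{proof}

\section{Similarity and the splitting of Jordan blocks}

From now on $\theta$ is a non-constant inner function and $m$ is normalized Lebesgue measure on $\T$. Note that an operator which intertwines two operators of class $C_0$ also intertwines their functional calculi, by weak-star continuity.

Our substitute for dilation theory is Bourgain's theorem that operators from the disc algebra $A(\D)$ into a Hilbert space are $2$-summing \cite{bourgain}. Combined with Pietsch's domination theorem, it reads as follows.

\begin{theorem}\label{t-bourgain}
There is an absolute constant $C$ such that, for every bounded linear map $\Lambda:A(\D)\to\hil$, some probability measure $\mu$ on $\T$ satisfies $\|\Lambda u\|\leq C\|\Lambda\|\|u\|_{L^2(\mu)}$ for all $u\in A(\D)$.
\end{theorem}

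The idea of extracting intertwining operators from this theorem is taken from Bercovici and Prunaru \cite{bercovici1998}.

\begin{lemma}\label{l-local}
Let $T\in B(\hil)$ be of class $C_0$, with $\theta(T)=0$ and with functional calculus of norm at most $K$. For every unit vector $x\in\hil$ there are operators $X:H(\theta)\to\hil$ and $Y:\hil\to H(\theta)$, and vectors $f,g\in H(\theta)$ of norm at most $1$, such that
$$
XS(\theta)=TX,\qquad YT=S(\theta)Y,\qquad x=Xf=Y^*g.
$$
Moreover $\|X\|,\|Y\|\leq C_1K$, where $C_1\geq1$ is absolute.
\end{lemma}
\begin{proof}
Apply Theorem \ref{t-bourgain} to $u\mapsto u(T)x$, and write $d\mu=w\,dm+d\mu_s$ with $\mu_s$ singular. By Forelli's lemma \cite[Lemma II.7.3]{gamelin}, there are $e_n$ in the unit ball of $A(\D)$ which tend to $1$ almost everywhere for $m$ and to $0$ almost everywhere for $\mu_s$. For a polynomial $p$ we have $(pe_n)(T)x\to p(T)x$ weakly, whence
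$$
\|p(T)x\|^2\leq C^2K^2\int|p|^2w\,dm.
$$
Let $F$ be outer with $|F|^2=(1+w)/2$ on $\T$. Then $pF\mapsto p(T)x$ extends to an operator $X_0:H^2\to\hil$ with $\|X_0\|\leq\sqrt2CK$ and $X_0S=TX_0$. By weak-star continuity $X_0\theta(S)=\theta(T)X_0=0$. We may therefore take $X=X_0|H(\theta)$ and $f=P_{H(\theta)}F$.

To obtain $Y$, apply this to $T^*$. This operator is annihilated by $\tilde\theta(z)=\ol{\theta(\ol z)}$, and $S(\tilde\theta)$ is unitarily equivalent to $S(\theta)^*$ (see \cite[Section 3.1]{bercovici1988}).
\end{proof}

For $\lambda\in\D$, put
$$
\psi_\lambda=\frac{\theta-\theta(\lambda)}{b_\lambda}.
$$
At the zeros of a Blaschke product $\theta$, these are the big divisors used in \cite{clouatreU}. If $\theta(\lambda)\neq0$ and $\theta(T)=0$, then $\psi_\lambda(T)=-\theta(\lambda)b_\lambda(T)^{-1}$, so $\|\psi_\lambda(T)\|$ measures the growth of the resolvent. For the Jordan block,
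\begin{equation}\label{e-psi}
\|\psi_\lambda(S(\theta))\|\geq\max\{|\theta(\lambda)|,\,1-|\theta(\lambda)|^2\}\geq1/2.
\end{equation}
The first bound holds because $(b_\lambda\psi_\lambda)(S(\theta))=-\theta(\lambda)I$. For the second, let $h\in H^\infty$. On $\T$, the function $\psi_\lambda+\theta h$ has the same modulus as $1-\theta(\lambda)\ol\theta+b_\lambda h$, whose Poisson integral at $\lambda$ is $1-|\theta(\lambda)|^2$.

\begin{proposition}\label{p-glue}
Let $T$ and $K\geq1$ be as in Lemma \ref{l-local}. Suppose that $\|\psi_\lambda(T)\|+|\theta(\lambda)|\geq\delta>0$ for $\lambda$ in a dense subset of $\D$. Then there are operators $X,Y$, bounded in terms of $K$ and $\delta$ only, with
$$
XS(\theta)=TX,\qquad YT=S(\theta)Y,\qquad YX=I_{H(\theta)}.
$$
\end{proposition}
\begin{proof}
Since $\inf_{\D}|\theta|=0$, the space $\hil$ is non-zero. Let $(\lambda_k)_{k\geq1}$ be a dense sequence in the given set, and put $R=C_1K$. For each $k$ choose unit vectors $\xi_k,\eta_k$ with
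$$
\|\psi_{\lambda_k}(T)\|\leq2|\langle\psi_{\lambda_k}(T)\xi_k,\eta_k\rangle|.
$$
Write $\xi_k=X_kf_k$ and $\eta_k=Y_k^*g_k$ as in Lemma \ref{l-local}. By Sarason's theorem,
\begin{equation}\label{e-fjk}
Y_jX_k=R^2f_{jk}(S(\theta)),\qquad\|f_{jk}\|_\infty\leq1.
\end{equation}
We extend \eqref{e-fjk} to the index $0$ by setting $X_0=0$, $Y_0=0$, $f_{00}=\theta$, and $f_{0k}=f_{k0}=0$ for $k\geq1$.

Fix $k\geq1$, and put $a=f_{kk}$ and $\lambda=\lambda_k$. From the identity
$$
a\psi_\lambda=a(\lambda)\psi_\lambda+(\theta-\theta(\lambda))\frac{a-a(\lambda)}{b_\lambda}
$$
we obtain
$$
\|\psi_\lambda(T)\|\leq2R^2\|(a\psi_\lambda)(S(\theta))\|\leq4R^2(|a(\lambda)|+|\theta(\lambda)|).
$$
Hence $\sup_{j,k}|f_{jk}|\geq\delta/(10R^2)$ on a dense set, and therefore on $\D$ by equicontinuity. Let $x_k,y_j$ be given by Theorem \ref{t-introcorona}, and set
$$
X=\sum_kX_k\,x_k(S(\theta)),\qquad Y=R^{-2}\sum_jy_j(S(\theta))\,Y_j.
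$$

These series converge in the weak operator topology. Indeed, Lemma \ref{l-local} writes any unit vector of $\hil$ as $Z^*g$, where $ZT=S(\theta)Z$, $\|Z\|\leq R$ and $\|g\|\leq1$. Then $ZX_k=c_k(S(\theta))$ with $\|c_k\|_\infty\leq R^2$, and
$$
\Big\langle\sum_{k\leq n}X_kx_k(S(\theta))f,\,Z^*g\Big\rangle=\Big\langle\Big(\sum_{k\leq n}c_kx_k\Big)(S(\theta))f,\,g\Big\rangle
$$
for $f\in H(\theta)$. The functions $\sum_{k\leq n}c_kx_k$ are bounded by $C(K,\delta)$ and converge pointwise, so they converge weak-star. This proves the convergence of the series for $X$ and bounds its norm. The series for $Y$ is handled in the same way, using the other half of Lemma \ref{l-local}. Finally, \eqref{e-fjk} gives
$$
YX=\Big(\sum_{j,k}y_jf_{jk}x_k\Big)(S(\theta))=I.\qedhere
$$
\end{proof}

We can now prove the main result of this section, in which weak-star continuity is no longer assumed. Let $\mathcal R_\theta$ be the norm closed unital algebra generated by $S(\theta)$ and the operators $(S(\theta)-\lambda)^{-1}$ with $\lambda\in\D$ and $\theta(\lambda)\neq0$. Theorem \ref{t-introsplit} is the case $\A=\{S(\theta)\}'$ of the following statement.

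\begin{theorem}\label{t-split}
Let $\A$ be a norm closed algebra with $\mathcal R_\theta\subset\A\subset\{S(\theta)\}'$. Let $\pi:\A\to B(\hil)$ be a unital homomorphism with $K^{-1}\|a\|\leq\|\pi(a)\|\leq K\|a\|$. Then there are operators $X,Y$, bounded in terms of $K$ only, such that
$$
Xa=\pi(a)X,\qquad Y\pi(a)=aY,\qquad YX=I\qquad(a\in\A).
$$
Consequently, $Wh=Yh\oplus(I-XY)h$ defines an invertible operator from $\hil$ onto $H(\theta)\oplus\ker Y$, with $\|W\|\|W^{-1}\|\leq C(K)$ and
$$
W\pi(a)W^{-1}=a\oplus(\pi(a)|\ker Y).
$$
\end{theorem}
\begin{proof}
Let $e$ be the central projection of $B(H(\theta))^{**}$ which supports the normal functionals. The map $b\mapsto eb$ is a weak-star continuous isometry on $B(H(\theta))$, and $\|(1-e)b\|$ is the essential norm of $b$. We identify $\A^{**}$ with the weak-star closure of $\A$ in $B(H(\theta))^{**}$.

We claim that $e\in\A^{**}$. Let $\omega$ be a bounded functional on $B(H(\theta))$ which annihilates $\A$. Write $\omega=\omega_n+\omega_s$, where $\omega_n$ is normal and $\omega_s$ vanishes on the compact operators. We must show that $\omega_n(I)=0$. There is $h\in H^1$ with $h(0)=0$ such that
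$$
\omega_n(u(S(\theta)))=\int u\,\ol\theta h\,dm\qquad(u\in H^\infty).
$$
Since $S(\theta)$ is unitary modulo the compact operators, there is also a measure $\mu$ on $\T$ with $\omega_s(r(S(\theta)))=\int r\,d\mu$ for every rational function $r$ with poles off $\T\cup\sigma(S(\theta))$. Testing $\omega$ on polynomials and using the F. and M. Riesz theorem, we find that $d\mu=(k-\ol\theta h)\,dm$ for some $k\in H^1$ with $k(0)=0$.

Let $\lambda\in\D$ with $\lambda\theta(\lambda)\neq0$. Then $(S(\theta)-\lambda)^{-1}=u(S(\theta))$ for the function $u=(1-\theta/\theta(\lambda))/(z-\lambda)$, so that
$$
0=\omega\big((S(\theta)-\lambda)^{-1}\big)=\int\frac{k-h/\theta(\lambda)}{z-\lambda}\,dm=\frac1\lambda\Big(k(\lambda)-\frac{h(\lambda)}{\theta(\lambda)}\Big).
$$
Thus $h=\theta k$ and $\mu=0$. Hence $\omega_n(I)=\omega(I)=0$, which proves the claim.

Let $\tilde\pi:\A^{**}\to B(\hil)$ be the weak-star continuous extension of $\pi$. It has norm at most $K$, and it is multiplicative because multiplication is separately weak-star continuous. The idempotent $E=\tilde\pi(e)$ commutes with its range. Put $T=\pi(S(\theta))|E\hil$. As polynomials are weak-star dense in $H^\infty$, the claim shows that $e\,u(S(\theta))\in\A^{**}$ for every $u\in H^\infty$. Therefore $T$ is of class $C_0$, with
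$$
u(T)=\tilde\pi(e\,u(S(\theta)))|E\hil.
$$
In particular, $\theta(T)=0$, and $u(T)=\pi(u(S(\theta)))|E\hil$ whenever $u(S(\theta))\in\A$.

If $\theta(\lambda)\neq0$, then $\psi_\lambda(S(\theta))=-\theta(\lambda)b_\lambda(S(\theta))^{-1}$ belongs to $\A$ and has essential norm at most $|\theta(\lambda)|$. Splitting it along $e$ and using \eqref{e-psi}, we get
$$
\frac1{2K}\leq\|\pi(\psi_\lambda(S(\theta)))\|\leq K\|\psi_\lambda(T)\|+K|\theta(\lambda)|.
$$
Proposition \ref{p-glue} now provides intertwining operators $X:H(\theta)\to E\hil$ and $Y':E\hil\to H(\theta)$ with $Y'X=I$. We take $Y=Y'E$. The last assertion follows, since the inverse of $W$ is $f\oplus h\mapsto Xf+h$.
\end{proof}

For operators of class $C_0$ we obtain the following characterization.

\begin{corollary}\label{c-equiv}
Let $T$ be of class $C_0$ with minimal function $\theta$. The following statements are equivalent.
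\begin{enumerate}[\rm(i)]
\item $H^\infty(T)$ is norm closed.
\item $\delta=\inf_{\lambda\in\D}\|\psi_\lambda(T)\|$ is positive.
\item $T$ is similar to $S(\theta)\oplus T'$ for some operator $T'$.
\item $\{T\}''=H^\infty(T)$.
\end{enumerate}
If $T$ is multiplicity-free, they hold if and only if $T$ is similar to $S(\theta)$. The condition number of the similarity can be bounded in terms of $\delta$ and the norm of the functional calculus.
\end{corollary}
\begin{proof}
The open mapping theorem and \eqref{e-psi} show that (i) implies (ii). Proposition \ref{p-glue} shows that (ii) implies (iii), with the stated bound. Clearly (iv) implies (i).

Assume now that $T=S(\theta)\oplus T'$, and let $Z\in\{T\}''$. Then $Z$ commutes with the projection onto $H(\theta)$, so $Z|H(\theta)=u(S(\theta))$ for some $u\in H^\infty$. By Lemma \ref{l-local}, every vector has the form $Xf$ with $f\in H(\theta)$ and $XS(\theta)=TX$. Extended by zero, $X$ belongs to $\{T\}'$. Hence $ZXf=XZf=u(T)Xf$, which proves (iv).

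If $T$ is also multiplicity-free, choose $Xf$ to be cyclic, so that $X$ has dense range. Write $Xg=a(S(\theta))g\oplus X'g$ with $a\in H^\infty$. The operator $g\oplus x'\mapsto X'g-a(T')x'$ vanishes on the range of $X$. Thus $X'=0$, and $T'$ acts on the zero space.
\end{proof}

In particular, a multiplicity-free contraction of class $C_0$ with minimal function $\theta$ which satisfies $\|u(S(\theta))\|\leq K\|u(T)\|$ for all $u\in H^\infty$ is similar to $S(\theta)$, with a bound depending on $K$ alone.

We close the section with the version of Arveson's theorem mentioned in the introduction.

\begin{corollary}\label{c-poly}
Let $A$ be either a Jordan block whose spectrum does not contain $\T$, or the Volterra operator $(Vf)(x)=\int_0^xf$ on $L^2(0,1)$. Let $T$ be a Hilbert space operator such that
$$
K^{-1}\|p(A)\|\leq\|p(T)\|\leq K\|p(A)\|
$$
for every polynomial $p$. Then $T$ is similar to $A\oplus T'$ for some $T'$. If $T$ commutes with no non-trivial idempotent, then it is similar to $A$.
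\end{corollary}
\begin{proof}
If $A=S(\theta)$, its spectrum has connected complement. By Runge's theorem, the polynomials in $A$ are dense in $\mathcal R_\theta$. If $A=V$, we may identify $(I-V)(I+V)^{-1}$ with $S(\theta)$, where $\theta(z)=\exp\frac{z+1}{z-1}$ (see \cite{sarason1965}). Since $V$ is quasinilpotent, the polynomials in $A$ are again dense in $\mathcal R_\theta$. In both cases, apply Theorem \ref{t-split} to the continuous extension of $p(A)\mapsto p(T)$.
\end{proof}

\section{Similarity and isomorphisms of commutants}

We now pass from a single Jordan block to the whole commutant. As in the Baer--Kaplansky theorem, the idea is that one summand of maximal order generates everything under the action of the commutant.

Let $T$ be of class $C_0$ with minimal function $\theta$, and suppose that $H^\infty(T)$ is norm closed. By Corollary \ref{c-equiv}, after a similarity we may assume that
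$$
T=S(\theta)\oplus T'\quad\text{on}\quad\hil=H(\theta)\oplus\hil'.
$$
Put $\B=\{T\}'$, let $P\in\B$ be the projection onto $H(\theta)$, and identify $\A=P\B P$ with $\{S(\theta)\}'$. Lemma \ref{l-local} shows that every $x\in\hil$ can be written as
\begin{equation}\label{e-generate}
x=Bf=D^*g,
\end{equation}
where $f,g\in H(\theta)$ have norm at most $1$ and $B,D\in\B$ have norm at most $C\|x\|$.

We first deal with continuity, using the stability lemma of Jewell and Sinclair \cite{jewell}.

\begin{lemma}\label{l-stable}
Let $\Lambda:\mathcal X\to\mathcal Y$ be a linear map between Banach spaces, and let $\mathfrak S$ be the set of all limits of sequences $\Lambda x_n$ with $x_n\to0$. If $A_n\in B(\mathcal X)$ and $R_n\in B(\mathcal Y)$ satisfy $\Lambda A_n=R_n\Lambda$, then the closure of $R_1\cdots R_n\mathfrak S$ is independent of $n$ for large $n$.
\end{lemma}

\begin{lemma}\label{l-auto}
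Every injective homomorphism $\pi:\B\to B(\kil)$ with norm closed range is bounded and bounded below.
\end{lemma}
\begin{proof}
The corner $\pi(\A)=\pi(P)\pi(\B)\pi(P)$ is closed. Let $\mathfrak S$ be the set associated by Lemma \ref{l-stable} to $\pi^{-1}:\pi(\A)\to\A$. The functions $u$ with $u(S(\theta))\mathfrak S=0$ form a weak-star closed ideal $\gamma H^\infty$, where $\gamma$ is an inner divisor of $\theta$.

Suppose that $\gamma$ is neither constant nor a finite Blaschke product. Then there are non-constant inner functions $u_n$ such that $u_1\cdots u_n$ divides $\gamma$ for every $n$. The annihilator of the closure of $(u_1\cdots u_n)(S(\theta))\mathfrak S$ is generated by $\gamma/(u_1\cdots u_n)$. These closures are therefore distinct, contrary to Lemma \ref{l-stable}.

So we can write $\theta=\beta\theta'$, where $\beta$ is a finite (possibly constant) Blaschke product divisible by $\gamma$, and $\theta'$ has no zero in common with $\beta$. Choose $u,v\in H^\infty$ with $u\beta+v\theta'=1$, and put $q=(v\theta')(S(\theta))$. Then $q\A$ is finite dimensional, and $qa=a$ for $a\in\mathfrak S$. If $a_n\to a$ in $\A$ and $\pi(a_n)\to0$, then $\pi(qa_n)\to0$. As $\pi$ is injective on $q\A$, we get $a=qa=\lim qa_n=0$. Thus $\mathfrak S=0$.

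Finally, suppose that $B_n\to B$ in $\B$ and $\pi(B_n)\to0$. Then $PDBD'P\in\mathfrak S$ for all $D,D'\in\B$, so $B=0$ by \eqref{e-generate}. The closed graph and open mapping theorems finish the proof.
\end{proof}

The following is the main result of this section.

\begin{theorem}\label{t-comm}
Let $T\in B(\hil)$ be of class $C_0$, with $H^\infty(T)$ norm closed. Let $\pi:\{T\}'\to B(\kil)$ be an injective unital homomorphism with norm closed range. Then there are bounded operators $X:\hil\to\kil$ and $Y:\kil\to\hil$ such that
$$
XA=\pi(A)X,\qquad Y\pi(A)=AY,\qquad YX=I\qquad(A\in\{T\}').
$$
\end{theorem}
\begin{proof}
We keep the notation above. By Lemma \ref{l-auto}, Theorem \ref{t-split} applies to the representation of $\A$ on $\pi(P)\kil$. It gives operators $X_0=\pi(P)X_0:H(\theta)\to\kil$ and $Y_0=Y_0\pi(P):\kil\to H(\theta)$ which intertwine the actions of $\A$ and satisfy $Y_0X_0=I$. In particular,
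\begin{equation}\label{e-corner}
Y_0\pi(B)X_0=PB|H(\theta)\qquad(B\in\B).
\end{equation}

We wish to define $X$ on finite sums by
$$
X\Big(\sum_iB_if_i\Big)=\sum_i\pi(B_i)X_0f_i\qquad(B_i\in\B,\ f_i\in H(\theta)).
$$
To see that this is legitimate, suppose that $\sum_iB_if_i=0$. Let $F\in H^2$ be outer with $|F|=1+\sum_i|f_i|$ on $\T$, and put $f=P_{H(\theta)}F$. Then $f$ is cyclic for $S(\theta)$, and $f_i=a_if$ where $a_i=(f_i/F)(S(\theta))\in\A$. The operator $B=\sum_iB_ia_i$ commutes with $T$ and annihilates $f$, so $B=BP=0$. Consequently,
$$
\sum_i\pi(B_i)X_0f_i=\pi(B)X_0f=0.
$$
Thus $X$ is well defined and linear. By \eqref{e-generate} it is defined on all of $\hil$ and is bounded. The relation $XA=\pi(A)X$ is immediate from the definition.

Since $S(\theta)^*$ is unitarily equivalent to a Jordan block, the same argument applies to $T^*$, the homomorphism $B^*\mapsto\pi(B)^*$ and the operator $Y_0^*$. It yields a bounded operator $Y$ with $Y\pi(A)=AY$ and
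$$
Y^*(D^*g)=\pi(D)^*Y_0^*g\qquad(D\in\B,\ g\in H(\theta)).
$$
By \eqref{e-corner},
$$
\langle YXBf,D^*g\rangle=\langle Y_0\pi(DB)X_0f,g\rangle=\langle DBf,g\rangle=\langle Bf,D^*g\rangle.
$$
One more use of \eqref{e-generate} shows that $YX=I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-intromain}]
Apply Theorem \ref{t-comm} to $\phi$. The operator $XY$ commutes with the range of $\phi$, which contains $T_2$. Hence $XY=\phi(A)$ for some $A\in\{T_1\}'$, and
$$
A=Y\phi(A)X=YXYX=I.
$$
So $Y=X^{-1}$, as required. A Jordan operator satisfies condition (iii) of Corollary \ref{c-equiv}, so the theorem applies to it. The converse in the last assertion is clear.
\end{proof}

Clou\^atre \cite{clouatreCB} studied when a completely bounded isomorphism of operator algebras can be made completely isometric by similarities. He showed that this fails in general, and holds for algebras completely boundedly isomorphic to a uniform algebra or a $C^*$-algebra. For $H^\infty/\theta H^\infty$, which motivated the problem, those hypotheses force $\theta$ to be an interpolating Blaschke product. We can now treat every $\theta$, and much larger commutants.

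\begin{corollary}
In the setting of Theorem \ref{t-comm}, the inverse of $\pi$ is completely bounded. If $\pi$ is completely bounded, then it is similar to a complete isometry.
\end{corollary}
\begin{proof}
The inverse is $Z\mapsto YZX$. As in Theorem \ref{t-split}, $\pi$ is similar to $A\mapsto A\oplus\pi'(A)$. If $\pi$ is completely bounded, then $\pi'$ is similar to a complete contraction by Paulsen's theorem \cite{paulsen}.
\end{proof}

Adding one Jordan block makes Theorem \ref{t-intromain} applicable to any operator of class $C_0$. The block can then be removed by Evans's cancellation argument \cite{evans}.

\begin{corollary}
Let $T_1$ be any operator of class $C_0$ with $\theta(T_1)=0$, and let $T_2$ be any Hilbert space operator. Then $T_1$ and $T_2$ are similar if and only if some algebra isomorphism of $\{S(\theta)\oplus T_1\}'$ onto $\{S(\theta)\oplus T_2\}'$ takes $S(\theta)\oplus T_1$ to $S(\theta)\oplus T_2$.
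\end{corollary}
\begin{proof}
Necessity is clear. Given such an isomorphism, Corollary \ref{c-equiv} and Theorem \ref{t-intromain} provide an invertible operator $W$ with $W(S(\theta)\oplus T_1)=(S(\theta)\oplus T_2)W$. Write
$$
W=\begin{pmatrix}u(S(\theta))&B\\ *&*\end{pmatrix},\qquad W^{-1}=\begin{pmatrix}v(S(\theta))&*\\ D&*\end{pmatrix},
$$
so that $BD=(1-uv)(S(\theta))$. By Theorem \ref{t-treil}, $u+w(1-uv)$ is invertible in $H^\infty$ for some $w\in H^\infty$. Then
$$
W\begin{pmatrix}I&0\\ Dw(S(\theta))&I\end{pmatrix}
$$
is an invertible intertwining operator whose upper left entry is invertible. The Schur complement of that entry is invertible and intertwines $T_1$ with $T_2$.
\end{proof}

We end by examining the hypotheses. In Theorem \ref{t-intromain}, the commutant cannot be replaced by $H^\infty(T)$. Indeed, $T=\bigoplus_{n\geq1}n^{-1}S(z^2)$ and its Jordan model $J=\bigoplus_{n\geq1}S(z^2)$ satisfy $\|u(T)\|=\|u(J)\|$ for all $u$, but only $J$ has closed range. Nor can the assumption that $H^\infty(T_1)$ is closed be omitted.

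\begin{proposition}\label{p-example}
There are multiplicity-free contractions $T_1,T_2$ of class $C_0$, with $I-T_i^*T_i$ of finite trace, which are not similar although some isometric isomorphism $\phi:\{T_1\}'\to\{T_2\}'$ satisfies $\phi(u(T_1))=u(T_2)$ for every $u\in H^\infty$. Moreover, $\phi$ and $\phi^{-1}$ are completely bounded.
\end{proposition}
\begin{proof}
Let $E_{ij}$ be the $3\times3$ matrix units. For $n\geq1$ put
$$
A_n=E_{21}+\tfrac1nE_{22},\qquad B_n=E_{31}+\tfrac1nE_{33},
$$
$$
R_n=(1-2^{-n})I+2^{-n-3}(A_n-B_n).
$$
Then $\|R_n\|<1$. The eigenvalues of $R_n$ are $1-2^{-n}$ and $1-2^{-n}\pm2^{-n-3}/n$. Over all $n$ they are distinct and satisfy the Blaschke condition. Hence $T_1=\bigoplus R_n$ and its transpose $T_2=\bigoplus R_n^t$ are contractions of class $C_0$, and $I-T_i$ is of trace class. The projections onto the summands belong to $H^\infty(T_i)$, so a square summable sequence of cyclic vectors for the summands is cyclic for $T_i$.

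Both commutants are block diagonal and commutative. Blockwise transposition is therefore an isometric isomorphism taking $u(T_1)$ to $u(T_2)$. This map and its inverse have completely bounded norm at most $3$.

A similarity between $T_1$ and $T_2$ would have the form $\bigoplus X_n$, with $X_nR_nX_n^{-1}=R_n^t$ and with $X_n^{\pm1}$ uniformly bounded. Since $A_nB_n=B_nA_n=0$, the matrices $A_n,B_n$ commute with $R_n$ and so are polynomials in $R_n$. Thus $X_n$ conjugates them to their transposes. A cluster point $X$ of $(X_n)$ would be invertible and satisfy
$$
XE_{21}X^{-1}=E_{12},\qquad XE_{31}X^{-1}=E_{13}.
$$
This is impossible, because $E_{12}$ and $E_{13}$ have the same range while $E_{21}$ and $E_{31}$ do not.
\end{proof}

\end{document}
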